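# Proof of complete chaotic synchronization in three mutually coupled lasers with long delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complete chaotic synchronization is proved for a model of three semiconductor lasers coupled optoelectronically in a line. For weak dissipation and sufficiently unequal couplings, the end lasers synchronize exponentially from every initial condition, and the synchronized dynamics has positive topological entropy. This holds for all delays above an explicit value, with a rate and an entropy bound that do not depend on the delay. For equal couplings, two synchronous chaotic sets coexist at every long delay. One is transversally stable at the fastest rate the dissipation permits, and the other is transversally unstable. A long delay therefore does not suffice for the stability of synchronous chaos, contrary to an earlier criterion. The proofs use no numerical computation.

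## I. Introduction

Chaotic oscillators can synchronize even when signals take a long time to travel between them [1,2]. A standard example is a line of three lasers, whose ends lock with zero lag although each is coupled only to the middle one [3]. Landsman and Schwartz [4] analyzed this effect in an optoelectronic model, Eq. (6) below. They estimated the sum of the transverse Lyapunov exponents as $-\epsilon(a_1+b_1\bar y_1)$, and concluded that the synchronous state is stable once

$$\frac2\pi\,\tau\epsilon\,(a_1+b_1\bar y_1)>\max|x_1|. \tag{1}$$

Here $\tau$ is the delay, $\epsilon$ the dissipation, and $a_1,b_1$ are loss coefficients. The quantities $x_1$ and $\bar y_1$ are the inversion and mean scaled intensity of an end laser. A later version [5] replaces $\pi$ by half the oscillation period. The analysis is linear, and the presence of chaos is taken from simulations.

Subsequent work described the master stability function at long delay [6] and linked synchronization to the sign of an instantaneous Lyapunov exponent [7]. It also found transversally unstable states inside synchronized laser attractors [8]. For lasers, both the chaos and the exponents of chaotic orbits are obtained numerically. Analytic results cover Bernoulli maps [9] and diffusively coupled networks [10]. Proofs of chaos in delay equations have mostly used specially designed nonlinearities [11]. Chaos in the Mackey–Glass equation was proved only recently, by computer and near one parameter point [12]. We know of no proof that gives both chaos and synchronization for delay-coupled lasers.

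This paper gives such a proof for the model of Ref. [4], with the delay unrestricted from above. Let $\delta_1$ be the coupling into the middle laser, $\delta_2$ the coupling out of it, and $\beta$ the detuning. There are two results, both for weak dissipation.

1. Suppose $\delta_1\delta_2=K\epsilon$ with fixed $K\ge15\beta a_1$, the ratio $\delta_2/\epsilon^{3/2}$ is small, and $\tau\ge32/(\epsilon a_1)$. Then every solution synchronizes, and the synchronized dynamics has entropy at least of order $\sqrt\epsilon$.
2. Suppose $\delta_1=\delta_2=\delta$ is small, $\delta^2/\epsilon$ is large, and $\tau\ge1/\delta$. Then transversally stable and unstable synchronous chaotic sets coexist. Both satisfy Eq. (1) when $\tau$ is large.

Several tools are borrowed. The Toda form of the laser equations is from Oppo and Politi [13]. Asymptotic maps for laser spikes were developed by Grigorieva and Kashchenko [14]. Our two sources of stretching are the bouncing ball [15] and a kick followed by shear [16]. Steering an orbit through its symbolic itinerary is an idea used in Refs. [17,18]. The new step is to choose the itinerary so that the signal returning around the loop sustains the chaos, however long the loop is.

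Section II describes this construction for three general subsystems. Section III carries it out for the lasers and states the two results precisely. Section IV discusses their scope.

## II. Long delays and symbolic dynamics

Consider two identical outer subsystems joined through a middle one:

$$\dot{\mathbf z}_{1,3}=\mathbf F(\mathbf z_{1,3})+\mathbf G(\mathbf z_2(t-\tau)),\qquad
\dot{\mathbf z}_2=\tilde{\mathbf F}(\mathbf z_2)+\tilde{\mathbf G}(\mathbf z_1(t-\tau),\mathbf z_3(t-\tau)). \tag{2}$$

The synchronization manifold $\mathbf z_1=\mathbf z_3$ is invariant. A transverse perturbation obeys the variational equation of one outer subsystem with its input held fixed [4]. We write $\Psi(t,s)$ for the propagator of that equation. On the manifold, renaming $\mathbf z_2(t-\tau)$ as $\mathbf z_2(t)$ places the whole round-trip delay $2\tau$ on the input of the middle subsystem.

Let the initial state of the middle subsystem depend on a real parameter $\alpha$, with all other data fixed, and write $\partial=d/d\alpha$. Divide time into cycles whose lengths are comparable to a large number $\lambda$. Below, $C$ and $c$ denote positive constants independent of $\lambda$ and $\tau$. We assume $\tau\ge c\lambda^2$. The input during cycle $n$ then originates no later than cycle $n-N$, with $N\ge c\lambda$.

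Let $\varphi_n$ be a real phase variable of the middle subsystem at the start of cycle $n$, and put $\kappa_n=|\partial\varphi_n|$. Suppose the following hold while the solutions remain in some prescribed class.

**(a)** Within a cycle, the propagator of each subsystem is bounded by $\lambda^C$. So are the first two derivatives of the vector fields, couplings and coordinate changes.

**(b)** The outer propagator over $k$ cycles is bounded by $\lambda^C2^k$.

**(c)** With its input held fixed, one cycle of the middle subsystem maps a fixed cone of bounded slopes about the $\varphi$ direction into its interior, with a uniform margin. It multiplies $\kappa_n$ by at least 5. The initial tangent vector lies in this cone.

Then, for large $\lambda$, the cone is also preserved in the coupled system, and

$$\kappa_{j+1}\ge4\kappa_j,\qquad |\partial\mathbf z_1|+|\partial\mathbf z_2|\le\lambda^{C}\kappa_j\quad\text{on cycle } j. \tag{3}$$

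To prove this, assume the statements about the middle subsystem for the cycles before $n$. Variation of constants and (b) bound $\partial\mathbf z_1$ on cycle $j<n$ by
$$\lambda^{C'}\sum_{i\le j}2^{j-i}\kappa_i\le2\lambda^{C'}\kappa_j .$$
The delayed input therefore changes $\partial\mathbf z_2$ on cycle $n$ by at most $\lambda^{C''}4^{-N}\kappa_n$. The factor multiplying $\kappa_n$ is smaller than every power of $1/\lambda$, so (a) and (c) close the induction. Thus a long delay lets us compute derivatives as if the middle subsystem had a prescribed input.

Let $\Gamma_n$ be a parameter interval on which the solutions stay in the class up to cycle $n$, and on which $\varphi_n$ ranges over an interval of bounded length. Since $\varphi_n$ is monotone, $\int_{\Gamma_n}\kappa_n\,d\alpha=O(1)$. Hence

$$\int_{\Gamma_n}\lambda^C\kappa_j\,d\alpha=O(\lambda^C4^{\,j-n}),\qquad j\le n. \tag{4}$$

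All solutions from $\Gamma_n$ therefore have nearly the same past, apart from the last $\lceil\ln^2\lambda\rceil$ cycles.

Suppose finally that each compact interval $\Gamma_n$ contains two compact intervals that can serve as $\Gamma_{n+1}$. Suppose that their solutions are a fixed distance apart at some time in cycle $n$ or $n+1$, and that the class is bounded. Every nested sequence of intervals gives a solution that stays in the class forever. We obtain $2^n$ separated solutions in a time at most $C\lambda(n+1)$.

The input may be prescribed artificially during the first round trip. Discarding the first few round trips changes the count only by a factor independent of $n$.

By the Arzelà–Ascoli theorem, these orbits have compact closure in the space of histories. The maximal invariant subset $\Lambda$ of the closure carries all its invariant measures, and so has the same topological entropy [19]:

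$$h_{\rm top}(\Lambda)\ge c/\lambda . \tag{5}$$

Bounds on $\Psi(t,s)$ that are uniform over the constructed solutions and over $t\ge s$ pass to $\Lambda$ by continuity.

## III. Chaotic synchronization of three semiconductor lasers

The model of Ref. [4] is

$$\begin{aligned}
\dot y_i&=x_i(1+y_i), & \dot x_i&=-y_i-\epsilon x_i(a_1+b_1y_i)+\delta_2y_2(t-\tau),\qquad i=1,3,\\
\dot y_2&=\beta x_2(1+y_2), & \dot x_2&=-\beta y_2-\epsilon\beta^2x_2(a_2+b_2y_2)+\delta_1[y_1(t-\tau)+y_3(t-\tau)].
\end{aligned} \tag{6}$$

A misprint in the loss term of the third laser has been corrected, so that the outer lasers are identical. We fix $a_i>b_i>0$ and $\beta>0$, and take $\epsilon,\delta_1,\delta_2>0$. Initial histories are continuous, with positive intensities $1+y_i$.

With $u=\ln(1+y)$, each laser is a driven Toda oscillator [13]:

$$\ddot u+D\dot u+e^u-1=f(t),\qquad D=\mu+\nu e^u. \tag{7}$$

For an outer laser, $\mu=\epsilon(a_1-b_1)$, $\nu=\epsilon b_1$, and $f$ is the delayed value of $\delta_2y_2$. For the middle laser, in the time $\beta t$, we have $\mu=\epsilon\beta(a_2-b_2)$ and $\nu=\epsilon\beta b_2$, and $f$ is the delayed value of $\delta_1(y_1+y_3)/\beta$. The variational equation at fixed input is

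$$L\xi\equiv\ddot\xi+D\dot\xi+e^u(1+\nu\dot u)\xi=0. \tag{8}$$

Along a synchronous solution with all $u,\dot u$ bounded, Eq. (7) shows that $\int(y-f)$ is bounded for each laser. Hence $(1-2\delta_1\delta_2/\beta)\int y_1$ is bounded. If $2\delta_1\delta_2\ne\beta$, as in all cases below, Abel's formula gives

$$\ln\det\Psi(t,s)=-\epsilon a_1(t-s)+\text{a bounded term}. \tag{9}$$

The transverse exponents thus add up to exactly $-\epsilon a_1$ at every delay. Their sum cannot decide stability. Reference [4] passes from the sum to the individual exponents through the determinant of a perturbation and its time derivative. Abel's formula does not apply to that determinant, because the derivative is in general not a solution when the coefficients depend on time.

### Attraction to the synchronization manifold

We first take

$$\delta_1\delta_2=K\epsilon,\qquad \delta_2\le d\,\epsilon^{3/2}, \tag{10}$$

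with $K$ fixed, $d$ small and $\epsilon\to0$. In this step $C$ and $c$ depend only on $a_i,b_i,\beta$. Define $\|f\|=\sup\int|f|$ and $[f]=\sup|\int f|$, where the suprema are over time intervals of length at most $1/\epsilon$.

We need two estimates for Eq. (7). For the first, put $p=\dot u+\nu e^u$, so that
$$\dot p+\mu p=1+f-(1-\mu\nu)e^u .$$
The convolution of $f$ with $e^{-\mu t}$ over any interval is at most $C[f]$. Therefore $p\le C(1/\epsilon+[f])$, apart from a decaying contribution of the initial data. Wherever $\dot u\le-1/\nu$, Eq. (7) gives $\ddot u+\mu\dot u\ge f$. This yields a matching lower bound for $\dot u$, and hence for $p$. Integrating the equation for $p$ now gives

$$\|y\|\le C(1/\epsilon+[f]), \tag{11}$$

again apart from a decaying contribution of the initial data.

For the second estimate, put $q=\dot u+\mu u+\nu y$, so that $\dot q=f-y$. Let $r^2=(\dot u^2+q^2)/2+2(y-u)$. Then
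$$\frac{d}{dt}r^2=f(\dot u+q)-D\dot u^2-\mu uy-\nu y^2\le2r|f|-c\epsilon H,\qquad H=\dot u^2+uy+y^2 .$$
Since $0\le y-u\le uy$ and $u^2\le C(uy+u^2y^2)$, we have $r^2\le C(H+\epsilon^2H^2)$. Consequently

$$\dot r\le|f|-c\min(\epsilon r,1). \tag{12}$$

In particular, the method of steps gives solutions for all positive times.

Suppose $\|f\|\le m$, with $\epsilon m$ small. Over a time $1/\epsilon$, the function $r$ either falls by $m$ or comes below $2m/c$, and it never rises by more than $m$. Thus $r\le Cm$ eventually, and at all times if the laser starts at rest.

Now close the loop. Because $\delta_1\delta_2\to0$, applying Eq. (11) to the three lasers on $[0,t]$ bounds all $\|y_i\|$ uniformly in $t$. We may therefore replace the suprema by upper limits as $t\to\infty$. With $m=\delta_2\|y_2\|$, Eq. (11) reads

$$\|y_{1,3}\|\le C(1/\epsilon+m),\qquad m\le C\delta_2/\epsilon+CK\epsilon\max_{i=1,3}[y_i]. \tag{13}$$

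Using $[y_i]\le\|y_i\|$ first gives $m\le C(1+K)$. Equation (12) then gives $\limsup r\le Cm$ for the outer lasers. From $y=f-\dot q$ we obtain the better bound $[y_{1,3}]\le Cm$. Inserting it in Eq. (13) yields $m\le C\delta_2/\epsilon$. Both outer lasers therefore end up with amplitude at most $Cd\sqrt\epsilon$.

For an outer laser, put $z=\dot u+iu$. Equation (7) becomes
$$\dot z=iz-\tfrac12\epsilon a_1(z+\bar z)+\tfrac18(z-\bar z)^2+f+O(|z|^3+\epsilon|z|^2).$$
The substitution $\zeta=z+i(z^2/8+|z|^2/4-\bar z^2/24+\epsilon a_1\bar z/4)$ removes the nonresonant terms and leaves

$$\dot\zeta=(i-\tfrac12\epsilon a_1)\zeta+f\,(1+B_1(\zeta))+B_2(\zeta). \tag{14}$$

Here $B_1=O(|\zeta|+\epsilon)$ has bounded derivative, $B_2(0)=0$, and the derivative of $B_2$ is $O(|\zeta|^2+\epsilon^2)$. The two outer lasers share the same $f$, so eventually

$$\frac d{dt}|\zeta_1-\zeta_3|\le\Big[-\tfrac12\epsilon a_1+C(d^2\epsilon+\epsilon^2+|f|)\Big]|\zeta_1-\zeta_3|. \tag{15}$$

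The average of $|f|$ over a time $1/\epsilon$ is $O(\epsilon^{3/2})$. For small $d$ and $\epsilon$, every solution thus synchronizes at a rate of at least $\epsilon a_1/4$.

### The map from one pulse to the next

To prove chaos we need the response of Eq. (7) at large amplitude. Let $\lambda\to\infty$ and $\lambda^{-2}\le F\le1$. Assume, for as long as the cycle defined below lasts, that

$$\mu,\nu=O(F/\lambda^2),\qquad f=\ddot h+g,\qquad f,\dot f,h,\dot h=O(F),\qquad \int|g|=o(F), \tag{16}$$

where the integral is over times of order $\lambda$.

A cycle begins when $u$ crosses the level $\ell=-10\ln\lambda$ upward, with a speed $v$ comparable to $\lambda$. It consists of a pulse, where $u>\ell$, followed by a dark interval. Put $V=v-\dot h$ at the crossing.

The energy $\dot u^2/2+e^u-u$ has derivative $f\dot u-D\dot u^2$. During the pulse, for up to one time unit, this gives $\dot u=O(\lambda)$ and $u=O(\ln\lambda)$. The first relation below follows, and it implies $\int e^u=O(\lambda)$. The energy balance then gives the second:

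$$\ddot u=-e^u(1+O(1/\lambda))+O(1),\qquad \dot u^2+2e^u=v^2(1+O(1/\lambda)). \tag{17}$$

Thus $\dot u$ passes once through $[-v/2,v/2]$, in a time $O(1/\lambda)$. We compute the pulse length as $\int d\dot u/\ddot u$ on that part and as $\int du/\dot u$ on the rest. By Eq. (17), it agrees to relative order $1/\lambda$ with the length for the profile $e^u=\frac12v^2\operatorname{sech}^2(vt/2)$. The pulse therefore lasts
$$\vartheta(V)+O(\lambda^{-2}\ln\lambda),\qquad \vartheta(V)=2V^{-1}\ln(2V^2\lambda^{10}),$$
and its area is $\int e^u=2V(1+o(1))$.

Over the whole pulse, $\int f\dot u=-\int\dot f(u-\ell)$ and $\int\mu\dot u^2$ are both $o(F)$. Equation (17) gives $\int\nu e^u\dot u^2=\frac23\nu v^3+o(F\lambda)$. The exit speed is therefore $v^+=v-\frac23\nu v^2+o(F)$.

In the dark interval $e^u\le\lambda^{-10}$. Put $U=u-h$, and let $V^+=v^++\dot h$ at the exit. A time $s$ after the exit,
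$$\dot U=-V^++s+\mu(V^+s-s^2/2)+o(F).$$
At the next crossing, $U$ has returned to within $O(F)$ of its exit value. Integration shows that this happens at $s=2V^+-\frac23\mu V^2+o(F)$. Also, $\dot h$ changes by $o(F)$ during the pulse. The next crossing is therefore given by

$$t'-t=2V+\vartheta(V)+O(F+\lambda^{-2}\ln\lambda), \tag{18}$$

$$V'=V+2\dot h(t)-\tfrac23(\mu+\nu)V^2+o(F). \tag{19}$$

These equations describe a ball bouncing on a table that moves with $h$.

We also need the linearized map, which we derive directly from Eq. (8). At any crossing of $\ell$, use the coordinates

$$X=-\xi/\dot u,\qquad Y=\dot\xi+(\ddot u-f)X. \tag{20}$$

Here $X$ is the shift of the crossing time.

Since $L\dot u=\dot f$, the function $\eta=\xi+X\dot u$ satisfies $L\eta=X\dot f$. At the start of the pulse, $\eta=0$ and $\dot\eta=Y+fX$. The norm $|\dot\eta|+k|\eta|$ has growth rate at most $k+D+2e^u/k$. With $k=\lambda/\sqrt{\ln\lambda}$, the integral of this rate over the pulse is $O(\sqrt{\ln\lambda})$. Hence $|\eta|\le\lambda^{-1+o(1)}(|Y|+F|X|)$, and at the exit
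$$X^+=X+O(\lambda^{-2+o(1)})(|Y|+F|X|).$$

The quantity $Z=\dot u\dot\xi-\ddot u\xi$ obeys $\dot Z=-DZ-\dot f\xi$, and equals $\dot u(Y+fX)$ at a crossing. Over the pulse, $\int D=O(F/\lambda)$ and $\int|\dot f\xi|=O(F\ln\lambda)(|X|+|Y|)$. Comparing $Z$ at the two ends gives
$$Y^+=-Y-2fX+o(F)(|X|+|Y|).$$

In the dark interval, $\xi$ starts at $v^+X^+$ and has slope $Y^+-X^++O(F/\lambda)(|X^+|+|Y^+|)$. At both ends, $\ddot u-f=1+O(F/\lambda)$. Thus $(X',Y')=(X^+-2Y^+,-Y^+)$, up to a matrix error $O(F/\lambda)$. Altogether,

$$Y'=Y+2f(t)X+o(F)(|X|+|Y|),\qquad X'=X+2Y'+o(F)|X|+o(1)|Y|. \tag{21}$$

The same estimates verify condition (a) of Section II for a pulsing laser.

### Chaos on the attracting manifold

Return to Eq. (10), now with $K\ge15\beta a_1$ and $\tau\ge32/(\epsilon a_1)$. We let the middle laser pulse, while the outer pair acts as a narrow resonant filter.

Work in the time $\beta t$. Let $u$ and $w$ be the logarithmic intensities of the middle and outer lasers, and let $y=e^u-1$. Set $\lambda=\epsilon^{-1/2}$, $F=1$, and
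$$\Omega=1/\beta,\qquad \Theta=2\beta\tau,\qquad \gamma=\tfrac12\epsilon a_1\Omega,\qquad \sigma=2\delta_1/\beta,\qquad R=\sigma\delta_2/\gamma=4K/a_1 .$$
The middle laser has input $f=\sigma(e^{w(t-\Theta)}-1)$. Take $h=-\sigma w(t-\Theta)/\Omega^2$. The equation for $w$ then gives
$$g=f-\ddot h=\sigma\delta_2\,y(t-\Theta)+O(\epsilon)\dot h$$
whenever $w$ is bounded.

Choose $\omega$ with $e^{-i\omega\Theta}=-e^{i\pi/4}$ and $|\omega-\Omega|\le\pi/\Theta$. The bound on $\tau$ ensures $|\omega-\Omega|\le\gamma/10$. Our class consists of the solutions whose crossings satisfy

$$\operatorname{dist}(\omega t_n,2\pi\mathbb Z)\le\tfrac1{10},\qquad \tfrac12R\le\tfrac23\epsilon\beta a_2V_n^2\le3R. \tag{22}$$

Suppose Eqs. (16) and (22) have held for the earlier cycles. A pulse has area asymptotic to the length of its cycle. On each cycle, the mean of $|y|$ is therefore at most 3, and the mean of $ye^{-i\omega t}$ is within $\frac1{10}+o(1)$ of 1.

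For outer lasers started at rest, Eq. (12) gives $|z|\le C\delta_2/\epsilon$, where now $z=\dot w/\Omega+iw$. Variation of constants in Eq. (14) yields
$$z(t)=\Omega\delta_2\int^te^{(i\Omega-\gamma)(t-s)}y(s)\,ds+\frac{\delta_2}{\epsilon}\big(O(d^2)+o(1)\big).$$
The constant in $O(d^2)$ does not depend on $K$.

Write the integral as $e^{i\omega t}$ times the convolution of $ye^{-i\omega s}$ with $e^{(i\Omega-i\omega-\gamma)s}$. This kernel is nearly constant on a cycle, since $\gamma\lambda\to0$. Its integral is within $1/(10\gamma)$ of $1/\gamma$, and the integral of its modulus is $1/\gamma$. It follows that

$$\dot h+i\Omega h=Re^{i(\omega t+\pi/4)}(1+\chi(t)),\qquad |\chi|\le\tfrac15+O(d^2)+o(1)\le0.3 . \tag{23}$$

This verifies Eq. (16) on the next cycle, because $\int|g|=O(\epsilon\lambda)$.

At a crossing that satisfies Eq. (22), the number $\dot h+i\Omega h$ is within $0.4R$ of $Re^{i\pi/4}$. Since $\Omega R\ge60$, we get
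$$0.3R\le\dot h\le1.2R,\qquad f=-\Omega^2h+o(1)\le-18 .$$
By Eq. (19), $V$ moves in steps of size $O(1)$. It increases near the lower end of its range in Eq. (22) and decreases near the upper end. That range is therefore preserved.

By Eq. (21), a vector with $|Y|\le|X|$ is mapped to one with $|X'|\ge68|X|$ and $|Y'|\le0.6|X'|$. This is condition (c), with $\varphi_n=\omega t_n$. Condition (b) follows from Eq. (14), as in Eq. (15). For condition (a) we measure the outer variables in units of $\delta_2$, so that only the product $\delta_1\delta_2$ enters.

Suppose now that $\omega t_n$ sweeps a full window of width $1/5$ as $\alpha$ runs over $\Gamma_n$. Then $\omega t_{n+1}$ sweeps an interval of length at least $67/5>4\pi+1/5$. That interval contains two full windows, and their preimages are the two choices of $\Gamma_{n+1}$. The choices are separated, since one solution pulses while the other is still dark.

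To start the induction, drive the outer lasers from rest in the remote past with $y=2\cos\omega t$, up to the time $-1/\omega$. This signal has the required means. From then on use the middle laser, on the solution with $t_0=\alpha$ and $\dot u(t_0)=v_0+\int_0^\alpha f$. Here $|\omega\alpha|\le1/10$, and $v_0$ lies in the middle of the allowed range. The initial tangent vector is $(X,Y)=(1,0)$. Equations (5) and (15) now give the first result.

> **Result 1.** There is $d>0$, depending only on $a_i,b_i,\beta$, with the following property. For each $K\ge15\beta a_1$ there are $\epsilon_0,c>0$ such that, whenever
> $$\epsilon\le\epsilon_0,\qquad \delta_1\delta_2=K\epsilon,\qquad \delta_2\le d\epsilon^{3/2},\qquad \tau\ge\frac{32}{\epsilon a_1},$$
> every solution of Eq. (6) with positive intensities satisfies
> $$|x_1-x_3|+|y_1-y_3|=O(e^{-\epsilon a_1t/4})\quad\text{as }t\to\infty,$$
> and the synchronization manifold contains a compact invariant set of topological entropy at least $c\sqrt\epsilon$.

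The constants $\epsilon_0$ and $c$ are uniform for bounded $K$, so the result covers an open set of parameters. The chaos is present in the synchronized signal itself, because $y_1$ determines $y_2$ through Eq. (7).

### Equal couplings

Now let $\delta_1=\delta_2=\delta$, $\epsilon\le\delta^2/K_0$ and $\tau\ge1/\delta$. Here the outer lasers pulse, and their pulses kick the middle laser. Work in the original time, with $u$ for the outer lasers and $w$ for the middle one. Set $\lambda=\delta^{-1/2}$ and $F=\delta$. Then $f=\delta(e^w-1)$, and
$$\ddot w+\beta^2(e^w-1)+2\beta\delta=G(t)-\epsilon\beta^2\big(a_2+b_2(e^w-1)\big)\dot w,\qquad G=2\beta\delta e^{u(t-2\tau)} .$$
Take $h=-\delta w/\beta^2$. For bounded $w,\dot w$ and the pulse trains considered below, Eq. (16) holds with $\int|g|=O(\delta^2\lambda)$.

Let $E$, $\theta$ and $\omega(E)$ be the energy, angle and frequency of the conservative oscillator on the left side. They depend smoothly on $\delta$. At $\delta=0$, the frequency tends to zero as $E\to\infty$, so we can fix an energy $E_0$ with $\omega'(E_0)<0$. On this energy curve fix two closed arcs of positive angular length less than $\pi$. Both have $w>0$; one has $\dot w>0$ and the other $\dot w<0$.

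Also fix three values $y_+>0>y'>y''$ in the interior of the range of $e^w-1$ on the curve. Each is attained at two points, with opposite nonzero $\dot w$. We call these six points targets.

The constants are chosen in this order: $\rho$ small, $Q$ large, $K_0\ge Q^2/\rho$, and finally $\delta$ small. Constants in $O(\rho)$ do not depend on $Q$.

Since $\tau\ge\lambda^2$, we can choose $T=Q\lambda(1+o(1))$ so that $2\tau/T+\rho$ is an integer. Define $V_*\sim T/2$ by $2V_*+\vartheta(V_*)=T$, and put
$$\Delta_n=t_n-nT,\qquad s_n=\Delta_n+2\lambda(V_n-V_*),\qquad T_n=(n-\rho)T-2\rho .$$
The cycles of Section II are now $[T_n,T_{n+1}]$, and $\varphi_n=\theta(T_n)$. The class is defined by requiring that $\varphi_n$ lie in one of the arcs modulo $2\pi$, and that

$$|E(T_n)-E_0|\le\rho,\qquad|\Delta_n|\le\rho,\qquad|s_n|\le\rho/2. \tag{24}$$

One pulse then reaches the middle laser in each cycle, beginning between $T_n+\rho$ and $T_n+3\rho$. It lasts a time $o(1)$ and has $\int G=2\beta\delta T(1+o(1))$. Up to smooth terms of order $\epsilon$,
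$$\dot E=G\dot w,\qquad \dot\theta=\omega(E)+G\,B(E,\theta),$$
where $B$ is smooth.

Linearize these equations in the variables $\partial\theta$ and $T\partial E$. We have $\int G\to0$, $\epsilon T^2\to0$ and $T\int G\to2\beta Q^2$. Up to $o(1)$, the kick leaves $\partial\theta$ unchanged and increases the slope $p=T\omega'\,\partial E/\partial\theta$ by
$$k=2\beta^3Q^2|\omega'|(e^w-1)/\omega\ \ge\ cQ^2 .$$
Free rotation then gives

$$\partial\theta(T_n+sT)=\big(1+s(p+k)+o(1)\big)\,\partial\varphi_n,\qquad 0\le s\le1. \tag{25}$$

The slope at $T_{n+1}$ is $(p+k)/(1+p+k)+o(1)$. This proves condition (c) for the cone $0\le p\le2$.

Equation (25) also provides two independent choices in each cycle. Suppose $\varphi_n$ sweeps an arc on $\Gamma_n$. For large $Q$, the phase $\theta(nT)$ sweeps at least $6\pi$. Given any target, we can therefore find two subintervals on which $\theta(nT)$ sweeps different lifts of a window of width $8\pi\rho$ about that target.

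For $\rho k\ge2$, Eq. (25) gives $|\partial\varphi_{n+1}|\ge|\partial\theta(nT)|/(2\rho)$. On each subinterval, $\varphi_{n+1}$ thus sweeps at least $4\pi$, and so covers whichever arc we prescribe. Restricting to that arc gives the two intervals $\Gamma_{n+1}$. Their solutions are separated, because their phases differ by exactly $\pi$ at some time in $[T_n,nT]$.

On these intervals, $(w,\dot w)$ at time $t_n$ is within $O(\rho)$ of the target. Equations (18) and (19) become

$$\Delta_{n+1}-\Delta_n=\frac{s_n-\Delta_n+o(1)}{\lambda},\qquad s_{n+1}-s_n=\frac{-4\dot w(t_n)/\beta^2+O(\rho)}{\lambda}. \tag{26}$$

The damping is included in $O(\rho)$, since $\epsilon V_n^2/\delta\le Q^2/K_0$. In the coordinates $(X,2\lambda Y)$, the transverse map (21) is

$$M_n=I+\frac{A(\hat y_n)+O(\rho)}{\lambda},\qquad A(y)=\begin{pmatrix}0&1\\4y&0\end{pmatrix}, \tag{27}$$

where $\hat y_n\in\{y_+,y',y''\}$ belongs to the chosen target. This proves condition (b).

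The target and the arc must be chosen for all of $\Gamma_n$ at once. We base the choice on one arbitrary $\alpha\in\Gamma_n$. This suffices because $E$ and $s_n$ vary by only $o(1)$ over $\Gamma_n$. Indeed, they change by $O(1/\lambda)$ per cycle, and Eq. (4) controls their values $\lceil\ln^2\lambda\rceil$ cycles earlier. For smaller $n$ we compare with their initial values.

Choose a target whose $\dot w$ has the sign of $s_n$. Choose the next arc with $\dot w$ opposite in sign to $E(T_{n+1})-E_0$. A kick changes $E$ by $2\beta\delta T(\dot w+o(1))$, which dominates the damping $O(\epsilon T)$. Together with Eq. (26), this shows that each quantity in Eq. (24) moves inward, by a step $o(1)$, whenever it is near its bound. The class is therefore preserved.

To start, prescribe artificial pulses of area $T$ and length $o(1)$ at the times $nT$, $n<0$. Take $u(0)=\ell$, $\dot u(0)=V_*$ and $E(T_0)=E_0$, and let $\alpha=\varphi_0$ sweep an arc.

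The values $\hat y_n$ are still free, and they decide transverse stability. Suppose first that $\hat y_n=y_+$ for all $n$. The matrix $A(y_+)$ has eigenvalues $\pm2\sqrt{y_+}$. For small $\rho$, each $M_n$ preserves the cone in which the unstable eigencomponent dominates. It multiplies that component by at least $1+\sqrt{y_+}/\lambda$. Perturbations therefore grow at a rate of order $1/(\lambda T)$, that is, of order $\delta$.

For stability we switch between $y'$ and $y''$. The flows $e^{sA(y')}$ and $e^{sA(y'')}$ are periodic, so their finite products with $s>0$ form a group. The two matrices generate the Lie algebra of $SL(2,\mathbb R)$, so this group is all of $SL(2,\mathbb R)$. By compactness, there is a finite list of such products with the following property. For each $P\in SL(2,\mathbb R)$ with $\|P-I\|\le1$, some $W$ in the list satisfies $\|WP-I\|\le1/4$. We fix this list before choosing $\rho$.

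Let $\hat M_j=M_j/\sqrt{\det M_j}$ and $P_n=\hat M_{n-1}\cdots\hat M_0$. As long as these products are bounded, $P_n$ also varies by $o(1)$ over $\Gamma_n$. This follows as for $s_n$, by applying Eq. (4) to
$$\partial P_m=\sum_{j<m}P_mP_{j+1}^{-1}(\partial\hat M_j)P_j,\qquad m=n-\lceil\ln^2\lambda\rceil .$$
Here $\|\partial\hat M_j\|\le\lambda^C\kappa_{j+1}$, by Eq. (3) and variation of constants in Eq. (8).

Proceed in blocks, starting from $P_0=I$. At the start of a block, select $W$ for the current value of $P_n$. Realize each factor $e^{sA(y)}$ of $W$ by holding $\hat y=y$ for $\lfloor s\lambda\rfloor$ cycles. By Eq. (27), the block ends with $\|P-I\|\le\frac14+O(\rho)+o(1)\le1$ throughout the remaining parameter interval.

The list is finite, so $P_n$ and $P_n^{-1}$ stay bounded forever. Hence $\|\Psi(t,s)\|/\sqrt{\det\Psi(t,s)}$ is bounded. Equations (5) and (9) give the second result.

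> **Result 2.** There are $K_0,\delta_0,c,C>0$, depending only on $a_i,b_i,\beta$, with the following property. Whenever
> $$\delta_1=\delta_2=\delta\le\delta_0,\qquad\epsilon\le\delta^2/K_0,\qquad\tau\ge1/\delta,$$
> the synchronization manifold contains compact invariant sets $\Lambda_s$ and $\Lambda_u$, each of topological entropy at least $c\sqrt\delta$. On both sets $|x_1|\le C\delta^{-1/2}$. For every orbit and all $t\ge s$,
> $$\|\Psi(t,s)\|\le C_1e^{-\epsilon a_1(t-s)/2}\ \text{ on }\Lambda_s,\qquad \|\Psi(t,s)\|\ge C_1^{-1}e^{c\delta(t-s)}\ \text{ on }\Lambda_u,$$
> where $C_1$ may depend on all the parameters.

By Eq. (9), both transverse exponents on $\Lambda_s$ equal $-\epsilon a_1/2$. No bounded synchronous orbit has a smaller largest exponent.

The bounds on amplitude and pulse spacing do not depend on the delay. Thus Eq. (1), and its refinement in Ref. [5], hold on the unstable set $\Lambda_u$ as soon as $\tau\ge C/(\epsilon\delta)$. Neither inequality implies transverse stability of a synchronous chaotic set. Reference [4] also assumes that correlations decay within a round trip. We do not claim this for our pulse trains, but that assumption does not enter the calculation leading to Eq. (1).

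## IV. Conclusion

For the three-laser model, we have proved that global exponential synchronization and chaos hold together, for an open set of couplings and dissipations and for every sufficiently long delay. The rate of synchronization and the lower bound on entropy are uniform in the delay.

The long delay serves two purposes in the proof. It lets a pulse train fit the round trip after a small adjustment of its frequency. It also makes perturbations that return around the loop negligible beside those growing locally. It does not by itself make synchrony stable. The sum of the transverse exponents is $-\epsilon a_1$ at every delay, and for equal couplings the same system has both stable and unstable synchronous chaos.

Three limitations remain. Chaos here means positive topological entropy, and the chaotic sets are not shown to attract within the synchronization manifold. The constants $d,\epsilon_0,K_0,\delta_0$ have not been evaluated, so we make no claim for the particular values simulated in Ref. [4]. Finally, global attraction is proved only for unequal couplings, while stability at equal couplings is established in the linear sense.
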